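\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bbb}{\mathfrak{b}}
\newcommand{\ddd}{\mathfrak{d}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\inv}{\operatorname{inv}}
\newfont{\wncyr}{wncyr10 at 12pt}
\newcommand{\Sha}{\mbox{\wncyr Sh}}

\newenvironment{Proof}{\par\noindent{\sc Proof:}}%
  {\hspace*{\fill}\nobreak$\Box$\par\medskip}
\newenvironment{ProofOf}[1]{\par\noindent{\sc Proof of #1:}}%
  {\hspace*{\fill}\nobreak$\Box$\par\medskip}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Proposition]{Remark}

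\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Higher descents by lifting divisors]%
{Higher descents by lifting divisors \\ along $2$-coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Fisher showed that on an elliptic curve over a number field $K$,
  with a rational point of order $2$, five successive descents by
  $2$-isogeny can be carried out by solving quadratic forms of ranks
  $3$ and $4$ over $K$. If all the $2$-torsion is rational then a
  sixth is possible, and this completes an $8$-descent. We give a
  short proof of these results. All six descents come from one
  construction, which lifts a rational divisor along a $2$-covering
  at the cost of one conic for each point in its support.
\end{abstract}

\maketitle

\section{Introduction}

Let $\phi : E \to E'$ be a $2$-isogeny of elliptic curves over a
number field $K$, with dual $\widehat\phi$. Descending alternately by
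$\widehat\phi$ and $\phi$ produces chains of double covers
\[ \ldots \to C_3 \to C_2 \to C_1 \to C_0 = E, \]
in which each $C_m$ is an everywhere locally soluble curve of genus
one. If $C_1$ has a rational point then it belongs to arbitrarily long
chains. Ruling out long chains therefore bounds the rank of $E(K)$. To
continue a chain beyond $C_m$ one needs a $K$-rational divisor on
$C_m$ in a given class of order $2$. Local solubility guarantees that
there is one, and the problem is to find it.

The first two descents are classical; see \cite[X.4.9]{Si} and
\cite[\S5]{BSD}. Bremner and Cassels \cite{BC} performed the next two
for a particular family of curves, and Siksek \cite[\S4.6]{Siksek}
noted that their argument extends beyond that family. Fisher \cite{F}
reached the fifth descent for every $E$ as above, and the sixth when
$E[2] \subset E(K)$, with no global equations to solve other than
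quadratic forms of ranks $3$ and $4$ over $K$. His proof maintains two
models of each curve as a quadric intersection, and studies how the
two pencils of quadrics behave under a double cover. We know of no
other proof. The related work in \cite{Ca98} and \cite{Fbq} concerns
the Cassels-Tate pairing on the $2$-Selmer group, and that in
\cite{LX} concerns one family of quadratic twists. The general methods
of Stamminger \cite{St} and Swinnerton-Dyer \cite{SD} call for points
on conics over quartic fields, or on Brauer-Severi varieties.

We prove Fisher's theorem by passing from $C_{m-2}$ directly to $C_m$.
These curves have the same Jacobian, and the map between them is a
twist of multiplication by $2$. The proof consists of three
observations.
\begin{itemize}
\item A point $b$ on $C_{m-2}$ determines a conic over $K(b)$, and a
  point on the conic determines a divisor of degree $2$ on $C_m$.
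  Applied point by point to a divisor of degree $0$, this preserves
  its class in the Jacobian. Two such steps reach $C_4$, and involve
  only fields of degree at most $2$ over $K$.
\item A conic over a quadratic extension reduces to three quadratic
  forms over $K$, of ranks $4$, $3$ and $4$. This is a small refinement
  of an algorithm of Kutas \cite{Ku}, and makes no reference to elliptic
  curves.
\item If $E[2] \subset E(K)$ then the divisor needed on $C_5$ is the
  pull-back of a divisor on $C_4$.
\end{itemize}

We state the results in Section~\ref{sec:state}. The first two
observations occupy Sections~\ref{sec:lift} and~\ref{sec:conic}, and
in Section~\ref{sec:cov} we use all three to carry out the descents.
Up to that point no duality theorem is needed. In
Section~\ref{sec:ctp} we recover Fisher's higher descent pairings,
which cut down the number of curves to be computed. We end with a
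comparison of the two proofs, and an example.

\section{Higher descents and their pairings}
\label{sec:state}

Let $C$ be a torsor under an elliptic curve $J$. The {\em sum} of a
divisor $\sum_i ((P_i) - (Q_i))$ on $C$ is the point
$\sum_i (P_i - Q_i)$ on $J$. This identifies $\Pic^0(C)$ with $J$.
Given an isogeny $\psi : J' \to J$, a {\em $\psi$-covering} of $C$ is
a torsor $D$ under $J'$ together with a morphism $\pi : D \to C$
satisfying $\pi(P + R) = \pi(P) + \psi(R)$, all defined over the
ground field. Over a number field $K$, the everywhere locally soluble
$\psi$-coverings of $J$ are classified by the Selmer group
$S^{(\psi)}(J'/K)$.

Let $\phi : E \to E'$ be an isogeny of prime degree $p$ over $K$.
Choose $J_0$ to be $E$ or $E'$, let the curves $J_m$ for $m \in \Z$
alternate between the two, and let $\chi_m : J_m \to J_{m-1}$ be
$\phi$ or $\widehat\phi$ as appropriate. A {\em tower of height $m$}
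over $J_0$ is a chain
\[ C_m \to \ldots \to C_1 \to C_0 = J_0 \]
of everywhere locally soluble curves in which $C_i$ is a
$\chi_i$-covering of $C_{i-1}$. Such a tower represents an element of
the Selmer group of $\chi_1 \cdots \chi_m$, and every element is
represented by a tower. We append $C_{-1} = J_{-1}$ by means of
$\chi_0$. Then $C_i \to C_{i-2}$ is a $p$-covering for all $i \ge 1$.

As in \cite{F}, let $S_m \subset S^{(\phi)}(E/K)$ be the group of
classes of the curves $C_1$ that occur in towers of height $m$ over
$E'$. Towers over $E$ likewise define
$S'_m \subset S^{(\widehat\phi)}(E'/K)$. We put
$V_m = S_m \oplus S'_m$. The following is \cite[Theorem~2.1]{F}.

\begin{Theorem}
\label{thm:pair}
For each $m \ge 1$ there is a skew-symmetric pairing
$\Theta_m : V_m \times V_m \to \F_p$ with kernel $V_{m+1}$. For odd
$m$ it is the orthogonal sum of alternating pairings on $S_m$ and
$S'_m$. For even $m$ it vanishes on $S_m \times S_m$ and on
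$S'_m \times S'_m$, and so amounts to a pairing between $S_m$
and~$S'_m$.
\end{Theorem}

Except in the proof of Theorem~\ref{thm:pair}, we now take $p=2$. To
{\em solve} an isotropic quadratic form is to find a non-trivial zero.
We regard the following operations, which are also used in \cite{F},
as {\em routine}.
\begin{itemize}
\item Linear algebra and calculations with polynomials over $K$ and
  its quadratic extensions. This includes computing Riemann-Roch
  spaces \cite{He}.
\item Calculations over the completions $K_v$.
\item The arithmetic in $K$ needed for a first descent, that is,
  factoring ideals and computing, for a finite set of places $\Sigma$,
  the finite group $K(\Sigma,2)$ of classes in
  $K^\times/(K^\times)^2$ with even valuation outside $\Sigma$.
\end{itemize}
In particular we never compute the class group or units of a proper
extension of $K$. The main result of \cite{F} is as follows.

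\begin{Theorem}
\label{thm:main}
The following can be computed by routine operations and by solving
quadratic forms of ranks $3$ and $4$ over $K$.
\begin{enumerate}
\item The groups $S_m$ and $S'_m$ for $m \le 5$, and also $S'_6$ if
  $E[2] \subset E(K)$, with a tower of the corresponding height above
  each element of a basis. The curves $C_1$ and $C_2$ are obtained as
  double covers of $\PP^1$, and $C_3$ and $C_4$ as quadric
  intersections in $\PP^3$.
\item The pairings $\Theta_m$ for $m \le 4$, and also $\Theta_5$ on
  $S'_5$ if $E[2] \subset E(K)$.
\end{enumerate}
Moreover it suffices to solve $O(\dim V_1)$ forms, where the implied
constant is absolute.
\end{Theorem}

\begin{Remark}
The bound for $\rank E(K)$ given by $8$-descent is
$\dim I - \dim E(K)[2]$, where $I$ is the image of $S^{(8)}(E/K)$ in
$S^{(2)}(E/K)$. This equals $\dim S_5 + \dim S'_6 - 2$. Indeed, put
$h(\psi) = \# S^{(\psi)}/\#(\ker\psi)(K)$. The exact sequence
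attached to a composite of two isogenies gives
\[ \frac{h(4\phi)}{h(4)} = \frac{\# S_5}{2}, \qquad
   \frac{h(8)}{h(4\phi)} = \frac{\# S'_6}{2}, \qquad
   \frac{h(8)}{h(4)} = \frac{\# I}{\# E(K)[2]}. \]
\end{Remark}

\section{Lifting rational divisors}
\label{sec:lift}

Let $\nu : C \to B$ be a $2$-covering, where $C$ and $B$ are torsors
under the same elliptic curve $J/K$. It is classical that a
$2$-covering of $J$ is a double cover of a conic. We apply this fact
with an arbitrary point of $B$ as origin.

\begin{Lemma}
\label{lem:conic}
Let $b \in B(\Kbar)$ and $F = K(b)$. The functions in the Riemann-Roch
space $\LL(\nu^* b) \subset F(C)$ whose trace to $F(B)$ is zero form a
space of dimension $3$. They define a morphism of degree $2$ from $C$
onto a smooth conic $\Gamma_b \subset \PP^2$ over $F$. Its fibres are
linearly equivalent to $2(P)$, for any $P \in \nu^{-1}(b)$.
\end{Lemma}
\begin{Proof}
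The construction is defined over $F$, and the assertions can be checked
over $\Kbar$. Taking $P$ and $b$ as origins turns $\nu$ into
multiplication by $2$ on a curve $y^2 = g(x)$, with $g$ cubic. Then
$\nu^* b$ is the sum of the four $2$-torsion points, and $\LL(\nu^*b)$
has basis
\[ 1, \quad 1/y, \quad x/y, \quad x^2/y. \]
The trace maps this space to $\LL(b)$, which consists of the
constants, and it commutes with $[-1]$. So it kills the last three
functions, which are odd, while it sends $1$ to $4$. The morphism is
therefore $(1 : x : x^2)$.
\end{Proof}

\begin{Proposition}
\label{prop:lift}
Suppose that $C$ is everywhere locally soluble. From an effective
$K$-rational divisor $\bbb$ of degree $n$ on $B$ we can compute an
effective $K$-rational divisor $\widetilde\bbb$ of degree $2n$ on $C$,
by solving one conic over the residue field of each closed point of
$\bbb$. If $\bbb'$ is another such divisor of degree $n$, then
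$\widetilde\bbb - \widetilde\bbb'$ and $\bbb - \bbb'$ have the same
sum.
\end{Proposition}
\begin{Proof}
Write $\bbb$ as a sum of Galois orbits, and take a point $b$ in each.
Since $C$ maps to $\Gamma_b$, this conic is everywhere locally soluble,
and so has a point over $K(b)$ by the Hasse principle. Let $\ddd_b$ be
the fibre of $C \to \Gamma_b$ above such a point. We put
\[ \widetilde\bbb = \sum_b \, \sum_{\sigma} \sigma(\ddd_b), \]
where $\sigma$ runs over the $K$-embeddings of $K(b)$ in $\Kbar$. This
divisor is $K$-rational. If $\bbb = \sum_{i=1}^n (b_i)$ and
$\nu(P_i) = b_i$, then $\widetilde\bbb \sim \sum 2(P_i)$ by
Lemma~\ref{lem:conic}. With similar notation for $\bbb'$, the sum of
$\widetilde\bbb - \widetilde\bbb'$ is
$\sum 2(P_i - P'_i) = \sum (b_i - b'_i)$.
\end{Proof}

\section{Conics over quadratic extensions}
\label{sec:conic}

Kutas \cite{Ku} solves a conic over $\Q(\sqrt d)$ by descending it to
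$\Q$ and then representing $d$ by the resulting ternary form. We
follow his steps. The first of them involves a form of rank $6$, which
we reduce to rank $4$ by counting dimensions.

\begin{Lemma}
\label{lem:quad}
Let $L = K(\sqrt d)$ be a quadratic extension. An isotropic form $q$
of rank $3$ over $L$ can be solved by solving at most two forms of
rank $4$ and one of rank $3$ over $K$.
\end{Lemma}
\begin{Proof}
Scale $q$ so that its determinant is $-1$ modulo squares. Since $q$ is
isotropic, it is then isometric to the diagonal form
$\langle a,-a,1 \rangle$ for every $a \in L^\times$. By Witt
cancellation,
\begin{equation}
\label{witt}
q(u) = a \ne 0 \quad \Longrightarrow \quad
u^\perp \cong \langle -a, 1 \rangle.
\end{equation}

Write $q = q_0 + q_1 \sqrt d$, where $q_0$ and $q_1$ are $K$-valued
quadratic forms on the $K$-vector space $L^3$. Let $U \subset L^3$ be
an $L$-subspace of dimension $n$ on which $q$ is isometric to a form
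with coefficients in $K$. Then $q_1$ vanishes on some $n$-dimensional
$K$-subspace of $U$. We do not need to know which one. Since
$\dim_K U = 2n$, it meets {\em every} $K$-subspace of $U$ of dimension
$n+1$ non-trivially. So by solving a form in $n+1$ variables over $K$
we find $0 \ne u \in U$ with $q(u) \in K$. (If this form is degenerate
then linear algebra is enough.)

We do this three times, stopping if we ever meet a zero of $q$. With
$U = L^3$ we find $u_1$ with $q(u_1) = a_1 \in K^\times$. With
$U = u_1^\perp \cong \langle -a_1,1 \rangle$ we find $u_2$ with
$q(u_2) = a_2 \in K^\times$. With
$U = \{u_1,u_2\}^\perp \cong \langle -a_1a_2 \rangle$ we find $u_3$
with $q(u_3) = a_3 \in K^\times$, this time by extracting a square
root. As $-a_1a_2a_3$ is a square in $L$, we can make it a square in
$K$, multiplying $u_3$ by $\sqrt d$ if necessary. The restriction $Q$
of $q$ to the $K$-span of the $u_i$ is now a form over $K$ of
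determinant $-1$ modulo squares.

We claim that $Q$ represents $d$. This is clear if $Q$ is isotropic.
Otherwise write a zero of $q$ as $r + s \sqrt d$, with $r,s$ in the
$K$-span of the $u_i$. Then $r \perp s$ and $Q(r) = -d\,Q(s) \ne 0$.
Comparing determinants shows that $Q$ represents $d$ on
$\{r,s\}^\perp$.

We may therefore solve the rank $4$ form $Q(w) - d t^2$. If $t=0$ then
$w$ is a zero of $q$. If not, then $u = w/(t \sqrt d)$ has $q(u)=1$.
By~\eqref{witt} the binary form $u^\perp$ is isotropic, and a square
root in $L$ gives a zero.
\end{Proof}

\section{Computing the coverings}
\label{sec:cov}

Consider a tower of height $m \ge 0$, and let $T_m \in J_m(K)$
generate the kernel of $\chi_m = \widehat\chi_{m+1}$. In the
terminology of \cite{F}, a {\em pushout function} on $C_m$ is a
function $f \in K(C_m)$ with $\divv(f) = 2\ddd$, where $\ddd$ has sum
$T_m$. Any $K$-rational divisor $\ddd$ of degree $0$ and sum $T_m$
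gives one, as a generator of $\LL(-2\ddd)$.

\begin{Proposition}
\label{prop:push}
Suppose that $m \le 4$, or that $m=5$, $J_0 = E$ and
$E[2] \subset E(K)$. Then we can compute a pushout function on $C_m$
by solving at most $8$ quadratic forms of ranks $3$ and $4$ over $K$.
\end{Proposition}
\begin{Proof}
Let $m \le 4$ and let $R$ be any point of $J_m(K)$. One of $C_0$ and
$C_{-1}$ is $J_m$, and $C_m$ is reached from it by at most two
$2$-coverings. We lift the divisors $(R)$ and $(0)$ along these by
Proposition~\ref{prop:lift}. The first lifting requires two conics
over $K$, and produces two divisors of degree~$2$. To lift one of
these again we solve at most two conics over $K$, or else one conic
over a quadratic extension. By Lemma~\ref{lem:quad} this takes at most
three forms over $K$. The difference of the lifts is a $K$-rational
divisor on $C_m$ of degree $0$ and sum $R$. Now take $R = T_m$.

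In the remaining case $J_4 = E$, and $\pi : C_5 \to C_4$ is a
$\widehat\phi$-covering. Choose $R \in E(K)[2]$ outside $\ker\phi$,
and compute a divisor $\ddd$ on $C_4$ with sum $R$ as above. Pull-back
of divisors induces the dual isogeny, so $\pi^*\ddd$ has sum
$\phi(R) = T_5$.
\end{Proof}

The passage from a pushout function to the next descent is standard;
see for example \cite[\S3]{F}. We include the proof.

\begin{Lemma}
\label{lem:step}
A tower of height $m$ has finitely many extensions to height $m+1$, up
to isomorphism. Given a pushout function $f$ on $C_m$, they can be
found by routine operations.
\end{Lemma}
\begin{Proof}
Write $J_m$ as $y^2 = x(x^2+a_2x+a_4)$ with $T_m = (0,0)$. Then
$\chi_{m+1}$ is the double cover obtained by adjoining $\sqrt x$, and
its connecting map is given by $x$ modulo squares \cite[X.4.9]{Si}.
Let $I_v \subset K_v^\times/(K_v^\times)^2$ be the image of $J_m(K_v)$
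under this homomorphism. Over any field $F \supset K$ where $C_m$ has
a point, we may identify $C_m$ with $J_m$. Then
$\ddd \sim (T_m) - (0)$, and so
\begin{equation}
\label{fx}
f = c \, x \, g^2 \quad \text{ with } c \in F^\times
\text{ and } g \in F(C_m)^\times.
\end{equation}

For $\xi \in K^\times/(K^\times)^2$ let $D_\xi$ be the curve with
function field $K(C_m)(\sqrt{f/\xi})$. By~\eqref{fx} it is a
$\chi_{m+1}$-covering of $C_m$ over $\Kbar$. The action of $J_{m+1}$
making it so is unique, and hence defined over $K$. Any other
$\chi_{m+1}$-covering is a quadratic twist of this double cover, so
the $D_\xi$ are all of them.

Choose $P_v \in C_m(K_v)$ outside the support of $\ddd$.
By~\eqref{fx}, the finite non-zero values of $f$ on $C_m(K_v)$ make up
a coset of $I_v$. Therefore
\begin{equation}
\label{local}
D_\xi(K_v) \ne \emptyset \iff \xi \in f(P_v) I_v.
\end{equation}
Let $\Sigma$ consist of the places dividing $2\infty$, the primes
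where $J_m$ or a chosen smooth projective model of $C_m$ has bad
reduction, and those where $f$ reduces to $0$ or $\infty$. For
$v \notin \Sigma$ the group $I_v$ consists of the classes of units.
Also the divisor of $f$ on the integral model is twice the closure of
$\ddd$, so $f(P_v)$ has even valuation. Thus~\eqref{local} for
$v \notin \Sigma$ says that $\xi \in K(\Sigma,2)$, and the conditions
for $v \in \Sigma$ are finitely many linear equations over $\F_2$.
\end{Proof}

\begin{ProofOf}{Theorem~\ref{thm:main}(i)}
Starting at height $0$, Proposition~\ref{prop:push} and
Lemma~\ref{lem:step} list all towers of height at most $5$ over $E$
and $E'$, and all towers of height $6$ over $E$ if
$E[2] \subset E(K)$. The groups are read off from the curves $C_1$
that occur. In lifting $(0)$ we found $K$-rational divisors of degree
$2$ on $C_1$ and $C_2$, and of degree $4$ on $C_3$ and $C_4$. Their
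complete linear systems give the stated models.
\end{ProofOf}

\begin{Remark}
Proposition~\ref{prop:lift} can be iterated indefinitely. For $n \ge 1$
and $m \le 2n$ it gives a pushout function on $C_m$ by solving conics
over extensions of $K$ of degree at most $2^{n-1}$. The restriction
on $m$ in Theorem~\ref{thm:main} comes only from the fact that
Lemma~\ref{lem:quad} is limited to quadratic extensions.
\end{Remark}

\section{The Cassels-Tate pairing}
\label{sec:ctp}

It remains to construct the pairings, and to avoid listing all the
towers. For the moment $\deg\phi = p$ is any prime. We handle both
curves at once by putting $A = E \times E'$ and
\[ \varpi : A \to A \, ; \quad (P,P') \mapsto
   (\widehat\phi P', \phi P). \]
Let $X_m = S^{(\varpi^m)}(A/K)$. This is the direct sum of the two
Selmer groups represented by towers of height $m$. The map
$\varpi : X_{m+1} \to X_m$ forgets the top curve, so
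$V_m = \varpi^{m-1} X_m$. The inclusion of $A[\varpi^j]$ in
$A[\varpi^{k+j}]$ gives an exact sequence
\begin{equation}
\label{exact}
X_j \stackrel{\iota}{\longrightarrow} X_{k+j}
\stackrel{\varpi^j}{\longrightarrow} X_k.
\end{equation}

We quote the standard properties of the Cassels-Tate pairing on the
Tate-Shafarevich group of an elliptic curve. It is alternating
\cite{CaIV}. An isogeny $\psi : J' \to J$ is adjoint to its dual
\cite[\S2]{CaVIII}. The annihilator of $\Sha(J/K)[\widehat\psi]$ is
$\psi \Sha(J'/K)$, whether or not these groups are finite
\cite[Theorem~3]{Fps}.

Let $\langle~,~\rangle$ be the orthogonal sum of the pairings for $E$
and $E'$. We evaluate it on $X_m$ through the surjection
$X_m \to \Sha(A/K)[\varpi^m]$. The elements of the kernel come from
$A(K)$, and so lift to every $X_n$ with $n \ge m$. It follows that
$x \in X_k$ lifts to $X_{k+j}$ if and only if
$\langle x, X_j \rangle = 0$. Since $\varpi$ is self-adjoint, we
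deduce for $z \in X_n$ and $1 \le j \le n$ that
\begin{equation}
\label{key}
\langle z, V_j \rangle = 0 \iff
\varpi^{j-1} z \in X_{n-j+1} \text{ lifts to } X_{n+1}.
\end{equation}

\begin{ProofOf}{Theorem~\ref{thm:pair}}
For $x,y \in X_m$ with images $\xi,\eta \in V_m$ we put
\[ \Theta_m(\xi,\eta) = \langle x, \eta \rangle
   = \langle \xi, y \rangle \in \tfrac1p \Z/\Z \cong \F_p. \]
The two expressions agree since $\varpi$ is self-adjoint, and so
$\Theta_m$ is well defined and skew-symmetric. Its kernel is $V_{m+1}$
by~\eqref{key} with $j=n=m$. The map $\varpi^{m-1}$ swaps the factors
of $A$ if $m$ is even, and preserves them if $m = 2r+1$. In the latter
case $\Theta_m(\xi,\xi) = \langle \varpi^r x, \varpi^r x \rangle = 0$.
\end{ProofOf}

We return to $p=2$. Let $z \in X_n$ be given by a tower, with pushout
function $f$ on $C_n$. For
$\eta \in S^{(\chi_n)}(J_n/K) \subset K^\times/(K^\times)^2$ we have,
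in the notation of Lemma~\ref{lem:step},
\begin{equation}
\label{hilbert}
\langle z, \eta \rangle = \sum_{v \in \Sigma} (\eta, f(P_v))_v,
\end{equation}
where $(~,~)_v$ is the Hilbert symbol, written additively. The other
summand of $V_1$ is orthogonal to $z$. To see~\eqref{hilbert}, recall
the homogeneous space definition of the pairing \cite{CaIV},
\cite[\S4]{Fbq}. One lifts a cocycle for $\eta$ to a cochain of
divisors on $C_n$, writes its coboundary as the divisor of a
$2$-cocycle $\mathcal A$ of functions, and forms
$\sum_v \inv_v \mathcal A(P_v)$. Here we may take the cochain with
value $\ddd$ at the automorphisms that move $\sqrt\eta$, and $0$
elsewhere. Then $\mathcal A$ is the usual cocycle for the quaternion
algebra $(\eta,f)$. Outside $\Sigma$ both $\eta$ and $f(P_v)$ have
even valuation, so there is no contribution.

The next lemma is a recursive version of \cite[Algorithm~4.1]{F}.

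\begin{Lemma}
\label{lem:rec}
Let $k,\ell \ge 1$, and suppose we know $\Theta_j$ for $j<\ell$. If a
tower of height $k$ extends to height $k+\ell$, then we can find an
extension by computing $2^\ell - 1$ pushout functions, on towers of
height less than $k+\ell$ over the same curve.
\end{Lemma}
\begin{Proof}
The case $\ell=1$ is Lemma~\ref{lem:step}. Let $\ell = j+1$ with
$j \ge 1$. By induction we extend the tower to height $k+j$, say with
class $z \in X_{k+j}$. Using~\eqref{hilbert} and linear algebra, we
find $\xi \in V_j \cap S^{(\chi_{k+1})}(J_{k+1}/K)$ such that
\begin{equation}
\label{corr}
\Theta_j(\xi,\eta) = \langle z, \eta \rangle
\quad \text{ for all } \eta \in V_j.
\end{equation}
A solution exists. Indeed some extension of the original tower has a
class $z^* \in X_{k+j}$ that lifts one step further, and so is
orthogonal to $V_1$. By~\eqref{exact} we have $z - z^* = \iota w$,
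with $w$ in the summand belonging to $J_{k+j}$, and
$\xi = \varpi^{j-1} w$ satisfies~\eqref{corr}.

Conversely, if $\xi = \varpi^{j-1} w$ is any solution, then
$z - \iota w$ is orthogonal to $V_j$. By~\eqref{key} the class
$\varpi^{j-1} z - \iota \xi \in X_{k+1}$ lifts to $X_{k+\ell}$. It is
represented by the quadratic twist of $C_{k+1} \to C_k$ by $\xi$. We
extend this tower by $j$ steps, again by induction. The number of
pushout functions used is $2(2^j-1)+1 = 2^\ell-1$.
\end{Proof}

\begin{ProofOf}{the rest of Theorem~\ref{thm:main}}
Let $m \le 4$, and suppose we know $V_m$ and the pairings $\Theta_j$
for $j<m$. By Lemma~\ref{lem:rec} and Proposition~\ref{prop:push} we
find a tower of height $m$ above each element of a basis of $S_m$ or
$S'_m$. One more pushout function for each tower gives $\Theta_m$
by~\eqref{hilbert}, and hence its kernel $V_{m+1}$. If
$E[2] \subset E(K)$ then the same argument applies to $S'_5$, since it
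involves only towers over $E$ of height at most $5$.
Lemma~\ref{lem:rec} also supplies the towers above bases of $S_5$,
$S'_5$ and, in this last case, $S'_6$. Each basis element has required
a bounded number of pushout functions, and each of these at most $8$
quadratic forms.
\end{ProofOf}

\section{Comparison with work of Fisher}

The groups $S_m$ and $S'_m$, the pairings, and the strategy of
climbing by pushout functions are taken from \cite{F}.
Lemma~\ref{lem:step} and Section~\ref{sec:ctp} are a condensed account
of \cite[\S\S3--4]{F}. What is different is the construction of the
pushout functions, to which \cite[\S5 and \S\S7--9]{F} are devoted.

There the divisor of sum $T_m$ is the difference of the hyperplane
sections of two ``companion'' quadric intersections. The pair is
carried up one double cover at a time. This needs a hypothesis on the
Galois action on the singular quadrics, the three Theorems~7.2--7.4,
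and an explicit isomorphism between two embeddings in $\PP^7$. Our
lifts of $(T_m)$ and $(0)$ play the part of the two hyperplane
sections, but they lie on one curve from the start, and their
difference is known from the last line of the proof of
Proposition~\ref{prop:lift}. Theorem~9.1 of \cite{F} identifies the
restriction of scalars of each conic with the dual of a quadric in the
companion pencil. In its place we have Lemma~\ref{lem:quad}, which
applies to any soluble conic. Finally, the sixth descent in \cite[\S8]{F} uses
Swinnerton-Dyer's formula for the pairing between $S^{(4)}$ and
$S^{(2)}$, and a further correction lemma. For us it is a pull-back.

Fisher's formulae have been implemented, and perform well on curves of
large discriminant. We have not implemented our construction and make
no claim about its running time. In particular our quadratic fields
depend on the points chosen on the first conics, so the forms to be
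solved may involve primes where $E$ has good reduction.

\section{An example}

We write down the conics $\Gamma_b$ when $J$ has equation
$y^2 = (x-e_1)(x-e_2)(x-e_3)$ with $e_i \in K$. Let $C \to B$ be the
$2$-covering obtained by adjoining square roots of
$f_1,f_2,f_3 \in K(B)$, where $\frac12\divv(f_i)$ is a divisor with
sum $(e_i,0)$, and $f_1f_2f_3$ is a square. Let $c_i$ be the leading
coefficient of $f_i$ in a local parameter at $b$, so that usually
$c_i = f_i(b)$. If we take $b$ as origin, then $f_i$ is $c_i(x-e_i)$
times a square in $K(b)(B)$. The functions
$u_i = \sqrt{(x-e_i)/c_i}$ are therefore defined over $K(b)$. They
have trace zero and simple poles along $\nu^*b$, and $\Gamma_b$ has
equation
\[ c_1(e_2-e_3)u_1^2 + c_2(e_3-e_1)u_2^2 + c_3(e_1-e_2)u_3^2 = 0. \]

For $B = J$ and $b \in J[2]$ these are the four conics attached to the
singular quadrics through $C$, familiar from Cassels' second descent
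\cite{Ca98}. A rational point on each gives four divisors of degree
$2$ on $C$. Solving the same equation at the points of these divisors,
with $C$ in place of $B$, gives the functions needed to pass from a
$4$-covering to its $8$-coverings.

\begin{thebibliography}{99}
\frenchspacing

\bibitem{BSD}
B.J. Birch and H.P.F. Swinnerton-Dyer, Notes on elliptic curves, II,
{\em J. reine angew. Math.} {\bf 218} (1965), 79--108.

\bibitem{BC}
A. Bremner and J.W.S. Cassels, On the equation $Y^2 = X(X^2+p)$,
{\em Math. Comp.} {\bf 42} (1984), 257--264.

\bibitem{CaIV}
J.W.S. Cassels, Arithmetic on curves of genus 1, IV. Proof of the
Hauptvermutung, {\em J. reine angew. Math.} {\bf 211} (1962), 95--112.

\bibitem{CaVIII}
J.W.S. Cassels, Arithmetic on curves of genus 1, VIII. On conjectures
of Birch and Swinnerton-Dyer, {\em J. reine angew. Math.} {\bf 217}
(1965), 180--199.

\bibitem{Ca98}
J.W.S. Cassels, Second descents for elliptic curves,
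{\em J. reine angew. Math.} {\bf 494} (1998), 101--127.

\bibitem{Fps}
T.A. Fisher, The Cassels-Tate pairing and the Platonic solids,
{\em J. Number Theory} {\bf 98} (2003), 105--155.

\bibitem{F}
T.A. Fisher, Higher descents on an elliptic curve with a rational
2-torsion point, {\em Math. Comp.} {\bf 86} (2017), 2493--2518.
Numbering as in arXiv:1509.03234.

\bibitem{Fbq}
T.A. Fisher, On binary quartics and the Cassels-Tate pairing,
{\em Res. Number Theory} {\bf 8} (2022); arXiv:2208.14977.

\bibitem{He}
F. Hess, Computing Riemann-Roch spaces in algebraic function fields
and related topics, {\em J. Symbolic Comput.} {\bf 33} (2002), 425--445.

\bibitem{Ku}
P. Kutas, Splitting quaternion algebras over quadratic number fields,
{\em J. Symbolic Comput.} {\bf 94} (2019), 173--182; arXiv:1606.01053.

\bibitem{LX}
K. Lei and S. Xu, {\em Higher reciprocity, Cassels pairings, and Selmer
towers for the $3/5$ congruent number problem}, preprint, 2026,
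arXiv:2609.23419.

\bibitem{Siksek}
S. Siksek, {\em Descents on curves of genus 1}, PhD thesis,
University of Exeter, 1995.

\bibitem{Si}
J.H. Silverman, {\em The arithmetic of elliptic curves}, Graduate Texts
in Mathematics {\bf 106}, Springer-Verlag, New York, 1986.

\bibitem{St}
S. Stamminger, {\em Explicit 8-descent on elliptic curves}, PhD thesis,
International University Bremen, 2005.

\bibitem{SD}
H.P.F. Swinnerton-Dyer, $2^n$-descent on elliptic curves for all $n$,
{\em J. Lond. Math. Soc.} (2) {\bf 87} (2013), 707--723.

\end{thebibliography}
\end{document}
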